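\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\s}[1]{\mathcal{#1}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\Y}{\boldsymbol{Y}}
\newcommand{\D}{\boldsymbol{D}}
\newcommand{\sX}{\boldsymbol{\mathcal{X}}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\db}{\bar{\mathsf{d}}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\fd}{\overline{\mathsf{fd}}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\Dmax}{D_{\max}}
\newcommand{\step}[2]{\stackrel{\textnormal{#1}}{#2}}

\begin{document}

\title{A Short Proof of the Rate-Distortion-Cache Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
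\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Timo,
Saeedi Bidokhti, Wigger and Geiger on the optimal tradeoff between
\emph{delivery rate}, \emph{cache capacity} and \emph{distortion} for a
single user. Achievability follows from one greedy covering lemma, used
twice. It needs no random codebook, typicality lemma or earlier coding
theorem. A single converse handles expected and excess distortions, and it
also yields an exponential strong converse and the theorem for
$\f$-separable distortion functions. The proof covers every cache capacity
and distortion tuple, with the original cardinality bound.
\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{his} paper revisits the basic coding theorem of lossy
caching. We begin with the situation that the theorem describes.

\emph{Caching before the request:} A server holds $L$ correlated files of $n$
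symbols each. While the network is idle, it stores $nC$ bits at a user. The
user later asks for one file, and the server sends $nR$ further bits, from
which that file must be rebuilt to a prescribed fidelity. How small can $R$
be if every request is to be met?

Timo, Saeedi Bidokhti, Wigger and Geiger~\cite{Timo} answered this question
for discrete memoryless sources. The least rate is
\begin{equation*}
\min_{U:\ I(\X;U)\le C}\ \max_{\ell}\ \R_{X_\ell|U}(D_\ell),
\end{equation*}
where $\R_{X_\ell|U}$ is a conditional rate-distortion (RD) function. They
also proved a strong converse and an extension to the $\f$-separable
distortions of Shkel and Verd\'u~\cite{Shkel}, and they related the problem
to the network of Gray and Wyner~\cite{GrayWyner}. A lossless model with
symbol-by-symbol requests had been studied by Wang, Lim and
Gastpar~\cite{Wang}.

We prove these three results of~\cite{Timo} from two observations.
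\begin{itemize}
\item Keep adding words to a list until no word covers much new probability.
The stopping rule itself bounds the error. Since the meaning of ``covers''
is arbitrary, the same lemma builds the delivery codebooks and the cache
codebook.
\item The ordinary converse survives conditioning on any event of
subexponential probability. Each distortion criterion then amounts to a
choice of event, so the converse is proved only once.
\end{itemize}

The achievability proof in~\cite{Timo} draws a random cache codebook,
encodes by joint typicality, and then invokes the conditional RD theorem.
Written out in full, this route needs the typicality and covering lemmas
of~\cite{ElGamal} for both layers. For the Gray-Wyner network, Zhou, Tan and
Motani~\cite{Zhou} use a two-layer type covering lemma and the uniform
continuity of conditional RD functions. Li and El Gamal~\cite{Li} have a
short argument based on their strong functional representation lemma. That
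lemma rests on a Poisson process construction, after which the shared
randomness must be removed and the codes converted to fixed length. Here all
of this is replaced by Lemma~\ref{Lem:Cover}, whose only probabilistic
ingredient is Chebyshev's inequality.

The ideas behind Lemma~\ref{Lem:Cover} have a history. Wyner~\cite{Wyner}
designed a code for an ideal auxiliary sequence and quantised afterwards,
using a random-coding lemma that preserves an arbitrary likely event; see
also Yang and Qiu~\cite{Yang}. We follow his order of construction. Greedy
selection goes back to Feinstein~\cite{Feinstein}, and it has been used for
point-to-point lossy compression in~\cite{Csiszar,Matsuta,Saito}. Our lemma
is a conditional form of Wyner's with a proof in the style of Feinstein's.

The strong converse in~\cite[Apps.~G and~H]{Timo} perturbs the source
following Gu and Effros~\cite{Gu}, and controls the perturbed entropies by
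typicality. Tyagi and Watanabe~\cite{Tyagi} simplified this method by
conditioning on success and passing to a variational formula. Hamad, Wigger
and Sarkiss~\cite{Hamad} avoid that formula by conditioning on typicality as
well, and Takeuchi and Watanabe~\cite{Takeuchi} use conditioning to obtain
exact exponents. Our converse is their method, and the
identity~\eqref{Eqn:Identity} appears in~\cite{Tyagi,Hamad}. For caching we
need neither the variational formula nor the typical set, and we need no
separate weak converse or continuity theorem for RD functions.

Thus the results and the underlying techniques are known. The contribution
is their reduction to the two arguments in Appendices~\ref{App:Ach}
and~\ref{App:Conv}, which use only elementary inequalities and one standard
fact about linear programs.

\emph{Organisation:} Section~\ref{Sec:Setup} fixes the model.
Section~\ref{Sec:Result} states the main theorem and reduces it to two
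propositions. Sections~\ref{Sec:Strong} and~\ref{Sec:fSep} treat the strong
converse and $\f$-separable distortions. The appendices contain the remaining
proofs.

\section{Problem Setup}\label{Sec:Setup}

\subsection{Source Model and RDC Codes}

Write $\s{L}=\{1,\ldots,L\}$, and let $\X=(X_1,\ldots,X_L)$ have an arbitrary
pmf $p$ on a finite set $\sX=\s{X}_1\times\cdots\times\s{X}_L$. The library
$\X^n$ consists of $n$ iid copies of $\X$, and file $\ell$ is its $\ell$-th
component $X_\ell^n$. Each file has a finite reconstruction alphabet
$\hat{\s{X}}_\ell$. Logarithms are to base two.

A \emph{rate-distortion-cache (RDC) code} of blocklength $n$ consists of
finite sets $\s{M}_{\text{c}}$ and $\s{M}$ and mappings
\begin{equation*}
\phi_{\text{c}}:\sX^n\to\s{M}_{\text{c}},\qquad
\phi_\ell:\sX^n\to\s{M},\qquad
\varphi_\ell:\s{M}\times\s{M}_{\text{c}}\to\hat{\s{X}}_\ell^n,
\qquad \ell\in\s{L}.
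\end{equation*}
These are the cache encoder, the delivery encoders and the decoders. On
request $\ell$ the user outputs
$\hat X_\ell^n=\varphi_\ell(\phi_\ell(\X^n),\phi_{\text{c}}(\X^n))$. The cache
and delivery rates of the code are
\begin{equation*}
C_n=\frac1n\log|\s{M}_{\text{c}}|
\quad\text{and}\quad
R_n=\frac1n\log|\s{M}|.
\end{equation*}

\subsection{Separable Distortion Functions}

For each $\ell$ we are given
$\dist_\ell:\hat{\s{X}}_\ell\times\s{X}_\ell\to[0,\Dmax]$, with $\Dmax$ finite.
As in~\cite{Timo}, every $x\in\s{X}_\ell$ has a reconstruction $z_\ell(x)$
with $\dist_\ell(z_\ell(x),x)=0$. Put
\begin{equation*}
\db_\ell(\hat x^n,x^n)=\frac1n\sum_{i=1}^n\dist_\ell(\hat x_i,x_i).
\end{equation*}
Fix a cache capacity $C\ge0$ and a distortion tuple
$\D=(D_1,\ldots,D_L)\in[0,\infty)^L$. We call $\hat x^n$ \emph{acceptable} for
$x_\ell^n$ if $\db_\ell(\hat x^n,x_\ell^n)$ is either less than $D_\ell$ or
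equal to zero.

\subsection{Operational RDC Functions}

\begin{definition}\label{Def:Operational}
Consider sequences of codes with
\begin{equation}\label{Eqn:Rates}
\limsup_{n\to\infty}C_n\le C
\quad\text{and}\quad
\limsup_{n\to\infty}R_n\le R.
\end{equation}
The \emph{expected-distortion RDC function} $\R^\dag(\D,C)$ is the infimum of
the $R\ge0$ for which some such sequence satisfies
\begin{equation}\label{Eqn:Expected}
\limsup_{n\to\infty}\E\big[\db_\ell(\hat X_\ell^n,X_\ell^n)\big]\le D_\ell,
\quad\forall\ \ell\in\s{L}.
\end{equation}
The \emph{excess-distortion RDC function} $\R^\ddag(\D,C)$ is defined in the
same way, with~\eqref{Eqn:Expected} replaced by
\begin{equation}\label{Eqn:Excess}
\epsilon_n:=\Pr\big[\hat X_\ell^n\text{ is not acceptable for }X_\ell^n
\text{ for some }\ell\big]\to0.
\end{equation}
\end{definition}

\begin{remark}
In~\cite{Timo} the excess event for file $\ell$ is $\{\db_\ell\ge D_\ell\}$,
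which agrees with ours when $D_\ell>0$. When $D_\ell=0$ that event is certain,
so we read it as $\{\db_\ell>0\}$, as the lossless corollary in~\cite{Timo}
requires. The proofs below apply unchanged if the excess event is taken to be
$\{\db_\ell>D_\ell\}$ throughout.
\end{remark}

\section{Result: The RDC Function for Separable Distortion Functions}
\label{Sec:Result}

\subsection{Preliminaries}

The conditional RD function $\R_{X_\ell|U}(D_\ell)$ is the minimum of
$I(X_\ell;\hat X_\ell|U)$ over test channels $p_{\hat X_\ell|X_\ell U}$ with
$\E[\dist_\ell(\hat X_\ell,X_\ell)]\le D_\ell$. Let $\s{U}$ be an alphabet of
size $|\sX|+2L$. The \emph{informational RDC function} is
\begin{equation*}
\R(\D,C):=\min_{U:\ I(\X;U)\le C}\ \max_{\ell\in\s{L}}\ \R_{X_\ell|U}(D_\ell),
\end{equation*}
where $U$ takes values in $\s{U}$. The $L$ test channels can be chosen
separately, so
\begin{equation}\label{Eqn:Min}
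\R(\D,C)=\min\ \max_{\ell\in\s{L}}\ I(X_\ell;\hat X_\ell|U),
\end{equation}
with the minimum over all joint pmfs of $(\X,U,\hat X_1,\ldots,\hat X_L)$ such
that
\begin{equation}\label{Eqn:Feasible}
\X\sim p,\qquad I(\X;U)\le C,\qquad
\E\big[\dist_\ell(\hat X_\ell,X_\ell)\big]\le D_\ell\quad\forall\ \ell\in\s{L}.
\end{equation}
This set of pmfs is compact, and it is nonempty because we may take $U$
constant and $\hat X_\ell=z_\ell(X_\ell)$. The objective is continuous, so the
minimum is attained.

\subsection{Result}

\begin{theorem}[{\cite[Sec.~III]{Timo}}]\label{Thm:RDC}
For all $C\ge0$ and $\D\in[0,\infty)^L$,
\begin{equation*}
\R^\dag(\D,C)=\R^\ddag(\D,C)=\R(\D,C).
\end{equation*}
\end{theorem}

We deduce the theorem from the next two propositions, which are proved in
Appendices~\ref{App:Ach} and~\ref{App:Conv}.

\begin{proposition}[Achievability]\label{Prop:Ach}
For every $R>\R(\D,C)$, some sequence of codes satisfies~\eqref{Eqn:Rates}
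and~\eqref{Eqn:Excess}.
\end{proposition}

\begin{proposition}[Converse]\label{Prop:Conv}
Let $n$ run through an infinite set of blocklengths. For each $n$, take a code
and a set $\s{B}_n\subseteq\sX^n$ of probability
$\beta_n=\Pr[\X^n\in\s{B}_n]>0$. Suppose that $\limsup C_n\le C$, that
$\frac1n\log\beta_n\to0$, and that
\begin{equation*}
\limsup_{n\to\infty}
\E\big[\db_\ell(\hat X_\ell^n,X_\ell^n)\,\big|\,\X^n\in\s{B}_n\big]\le D_\ell,
\quad\forall\ \ell\in\s{L}.
\end{equation*}
Then $\liminf R_n\ge\R(\D,C)$.
\end{proposition}

\begin{IEEEproof}[Proof of Theorem~\ref{Thm:RDC}]
We have
\begin{equation*}
\R(\D,C)\step{a}{\le}\R^\dag(\D,C)\step{b}{\le}\R^\ddag(\D,C)
\step{c}{\le}\R(\D,C),
\end{equation*}
where (a) is Proposition~\ref{Prop:Conv} with $\s{B}_n=\sX^n$; (b) holds
because every code has $\E[\db_\ell]\le D_\ell+\epsilon_n\Dmax$; and (c) is
Proposition~\ref{Prop:Ach}.
\end{IEEEproof}

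\section{A Strong Converse for Separable Distortion Functions}
\label{Sec:Strong}

It is shown in~\cite[Sec.~VI]{Timo} that $\limsup\epsilon_n=1$ at rates below
$\R(\D,C)$. A second choice of $\s{B}_n$ gives this result with an exponential
bound.

\begin{theorem}\label{Thm:Strong}
If a sequence of codes satisfies~\eqref{Eqn:Rates} with $R<\R(\D,C)$, then
there is an $\alpha>0$ such that, for all large $n$,
\begin{equation*}
\Pr\big[\db_\ell(\hat X_\ell^n,X_\ell^n)\le D_\ell\ \
\forall\ \ell\in\s{L}\big]\le2^{-n\alpha}.
\end{equation*}
\end{theorem}

\begin{IEEEproof}
Let $\s{B}_n$ be the set of libraries on which all $L$ inequalities hold. If no
such $\alpha$ exists, then $\frac1n\log\beta_n\to0$ along a subsequence.
Proposition~\ref{Prop:Conv}, applied to that subsequence, gives
$R\ge\R(\D,C)$.
\end{IEEEproof}

\section{The RDC Function for $\f$-Separable Distortion Functions}
\label{Sec:fSep}

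Let each $\f_\ell:[0,\infty)\to[0,\infty)$ be continuous and strictly
increasing. Put $\dist_\ell^*=\f_\ell\circ\dist_\ell$ and
$\f(\D)=(\f_1(D_1),\ldots,\f_L(D_L))$, and let $\R_{\dist^*}$ be the
informational RDC function for $\dist_1^*,\ldots,\dist_L^*$. The
\emph{$\f$-separable distortion} is
\begin{equation*}
\fd_\ell(\hat x^n,x^n)=\f_\ell^{-1}\Big(\frac1n\sum_{i=1}^n
\dist_\ell^*(\hat x_i,x_i)\Big).
\end{equation*}
Define $\R_\f^\ddag(\D,C)$ as in Definition~\ref{Def:Operational}, with
$\fd_\ell$ in place of $\db_\ell$. Define the \emph{expected max-distortion}
RDC function $\tilde\R_\f^\dag(\D,C)$ by replacing~\eqref{Eqn:Expected} with
\begin{equation}\label{Eqn:Max}
\limsup_{n\to\infty}\E[Z_n]\le0,\qquad
Z_n:=\max_{\ell\in\s{L}}\big(\fd_\ell(\hat X_\ell^n,X_\ell^n)-D_\ell\big).
\end{equation}

\begin{theorem}[{\cite[Sec.~VIII]{Timo}}]\label{Thm:fSep}
\begin{equation*}
\tilde\R_\f^\dag(\D,C)=\R_\f^\ddag(\D,C)=\R_{\dist^*}(\f(\D),C).
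\end{equation*}
\end{theorem}

\begin{IEEEproof}
A third choice of $\s{B}_n$ suffices; see Appendix~\ref{App:fSep}.
\end{IEEEproof}

\appendices

\section{Proof of Proposition~\ref{Prop:Ach}}\label{App:Ach}

\subsection{A Greedy Covering Lemma}

\begin{lemma}\label{Lem:Cover}
Let $(S^n,V^n,W^n)$ be $n$ iid copies of a finite-valued triple $(S,V,W)$, and
let $\s{G}_n$ be any sets with $\Pr[(S^n,V^n,W^n)\in\s{G}_n]\to1$. Then there
are lists $\s{C}(w^n)\subseteq\s{V}^n$, each with at most
$N=2^{nI(S;V|W)+2n^{2/3}}$ words, such that
\begin{equation*}
\Pr\big[(S^n,v^n,W^n)\in\s{G}_n\text{ for some }v^n\in\s{C}(W^n)\big]\to1.
\end{equation*}
\end{lemma}

\begin{IEEEproof}
Write $s,v,w$ for words of length $n$ and $P$ for their pmf, and put
$K=2^{nI(S;V|W)+n^{2/3}}$. The logarithm of $P(S^n|V^n,W^n)/P(S^n|W^n)$ is a
sum of $n$ bounded iid terms of mean $I(S;V|W)$. By Chebyshev's inequality it
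exceeds $\log K$ with probability $O(n^{-1/3})$. We may therefore shrink
$\s{G}_n$ so that each of its triples has positive probability and satisfies
\begin{equation}\label{Eqn:Ratio}
P(s|v,w)\le K\,P(s|w).
\end{equation}

Fix $w$ with $P(w)>0$; the other lists are left empty. Say that $v$
\emph{covers} $s$ if $(s,v,w)\in\s{G}_n$. Start with an empty list. As long as
some $v$ covers a set of still uncovered words of $P(\cdot|w)$-probability at
least $1/N$, append that $v$. These sets are disjoint, so we stop with at most
$N$ words.

Let $\s{A}(w)$ be the set of words left uncovered. By~\eqref{Eqn:Ratio} and
the stopping rule, every $v$ with $P(v,w)>0$ satisfies
\begin{equation*}
\sum_{s\in\s{A}(w):\ v\text{ covers }s}P(s|v,w)
\ \le\ K\sum_{s\in\s{A}(w):\ v\text{ covers }s}P(s|w)\ <\ \frac KN.
\end{equation*}
Averaging over $(v,w)$ gives
\begin{equation*}
\Pr\big[S^n\in\s{A}(W^n)\big]
\le\Pr\big[(S^n,V^n,W^n)\notin\s{G}_n\big]+\frac KN,
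\end{equation*}
and both terms on the right tend to zero.
\end{IEEEproof}

\subsection{Code Construction}

Take a minimiser in~\eqref{Eqn:Min}. Let $V_\ell$ equal $z_\ell(X_\ell)$ on an
independent event of probability $\theta>0$, and $\hat X_\ell$ otherwise. For
small $\theta$, continuity gives $I(X_\ell;V_\ell|U)\le R$ for all $\ell$.
Also $\E[\dist_\ell(V_\ell,X_\ell)]\le(1-\theta)D_\ell$, so this distortion
either has mean less than $D_\ell$ or vanishes almost surely. Take $n$ iid
copies of $(\X,U,V_1,\ldots,V_L)$. By the law of large numbers, $V_\ell^n$ is
acceptable for $X_\ell^n$ with probability tending to one.

\emph{Delivery lists:} For each $\ell$, apply Lemma~\ref{Lem:Cover} to
$(S,V,W)=(X_\ell,V_\ell,U)$ and the relation ``$v^n$ is acceptable for
$x_\ell^n$.'' This gives lists $\s{C}_\ell(u^n)$ of at most $2^{nR+2n^{2/3}}$
words. Say that $u^n$ \emph{serves} $\x^n$ if, for every $\ell$, the list
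$\s{C}_\ell(u^n)$ contains a word acceptable for $x_\ell^n$. By the union
bound, $U^n$ serves $\X^n$ with probability tending to one.

\emph{Cache list:} Apply Lemma~\ref{Lem:Cover} to $(S,V)=(\X,U)$, with $W$
constant, and the relation ``$u^n$ serves $\x^n$.'' This gives one list of at
most $2^{nC+2n^{2/3}}$ words. With probability tending to one, it contains a
word that serves $\X^n$.

The server caches the index of the first such word $u^n$. On request $\ell$,
it sends the index of the first acceptable word in $\s{C}_\ell(u^n)$, and the
user outputs that word. In all other cases the mappings take arbitrary fixed
values. These codes satisfy~\eqref{Eqn:Rates} and~\eqref{Eqn:Excess}.
\hfill\IEEEQED

\section{Proof of Proposition~\ref{Prop:Conv}}\label{App:Conv}

\subsection{Single-Letter Bounds}

Run the code on a library $\Y^n=(\Y_1,\ldots,\Y_n)$ distributed as $\X^n$
conditioned on $\s{B}_n$. Let $M$ be the cache message and $\hat Y_\ell^n$ the
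output on request $\ell$. With $J$ independent of $\Y^n$ and uniform on
$\{1,\ldots,n\}$, put
\begin{equation*}
\Y=(Y_1,\ldots,Y_L):=\Y_J,\qquad
\hat Y_\ell:=\hat Y_{\ell,J},\qquad
U:=(J,M,\Y^{J-1}).
\end{equation*}
Let $q$ be the pmf of $\Y$, let $\delta_n=\frac1n\log(1/\beta_n)$, and write
$\KL$ for relative entropy. The pmf of $\Y^n$ equals $p^n/\beta_n$ on
$\s{B}_n$, so
\begin{equation}\label{Eqn:Identity}
\frac1nH(\Y^n)=\E\big[-\log p(\Y)\big]-\delta_n
=H(\Y)+\KL(q\|p)-\delta_n.
\end{equation}
The left side is at most $H(\Y|J)\le H(\Y)$. Hence
\begin{equation}\label{Eqn:Source}
\KL(q\|p)\le\delta_n.
\end{equation}
For the cache we have
\begin{equation}\label{Eqn:Cache}
I(\Y;U)\step{a}{=}H(\Y)-\frac1nH(\Y^n|M)
\step{b}{\le}H(\Y)-\frac1nH(\Y^n)+C_n
\step{c}{\le}C_n+\delta_n,
\end{equation}
where (a) is the chain rule; (b) uses $H(M)\le nC_n$; and (c)
uses~\eqref{Eqn:Identity}. Given $M$, the word $\hat Y_\ell^n$ takes at most
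$2^{nR_n}$ values. Therefore, for every $\ell$,
\begin{equation}\label{Eqn:Delivery}
R_n\ge\frac1nI(\Y^n;\hat Y_\ell^n|M)
=\frac1n\sum_{i=1}^nI(\Y_i;\hat Y_\ell^n|M,\Y^{i-1})
\ge I(Y_\ell;\hat Y_\ell|U).
\end{equation}
Finally, since $J$ is uniform,
\begin{equation}\label{Eqn:Distortion}
\E\big[\dist_\ell(\hat Y_\ell,Y_\ell)\big]
=\E\big[\db_\ell(\hat X_\ell^n,X_\ell^n)\,\big|\,\X^n\in\s{B}_n\big].
\end{equation}

\subsection{Cardinality Reduction and Passage to the Limit}

The next step is the usual support reduction~\cite{Csiszar,ElGamal}. We use
the fact that a linear function on a nonempty bounded set $\{w\ge0:Aw=b\}$ is
maximised at a vertex, and that a vertex has no more nonzero coordinates than
$A$ has rows.

Keep the conditional pmfs of $(\Y,\hat Y_1,\ldots,\hat Y_L)$ given $U=u$, and
vary the weights $w_u=\Pr[U=u]$. Require that $q$, the $L$ informations
$I(Y_\ell;\hat Y_\ell|U)$ and the $L$ expected distortions keep their values.
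These are $|\sX|+2L$ linear equations in $w\ge0$, and those for $q$ force
$\sum_uw_u=1$. Choose a vertex that maximises the linear function $H(\Y|U)$.
Then $I(\Y;U)$ does not increase, so
\eqref{Eqn:Source}--\eqref{Eqn:Distortion} still hold, and $U$ can be
relabelled to take values in $\s{U}$.

The joint pmfs of $(\Y,U,\hat Y_1,\ldots,\hat Y_L)$ now lie in one compact
simplex for all $n$. Pass to a subsequence on which they converge and on which
$R_n$ tends to $\liminf R_n$. Since $\delta_n\to0$, \eqref{Eqn:Source} and
Pinsker's inequality give $q\to p$. By continuity, \eqref{Eqn:Cache}
and~\eqref{Eqn:Distortion} show that the limit pmf
satisfies~\eqref{Eqn:Feasible}, and~\eqref{Eqn:Delivery} shows that its
objective in~\eqref{Eqn:Min} is at most $\liminf R_n$.
\hfill\IEEEQED

\section{Proof of Theorem~\ref{Thm:fSep}}\label{App:fSep}

Subtracting $\f_\ell(0)$ from $\f_\ell$ changes neither $\fd_\ell$ nor
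$\R_{\dist^*}(\f(\D),C)$, so assume that $\f_\ell(0)=0$. Then $\dist_\ell^*$
meets the assumptions of Section~\ref{Sec:Setup}, and its average is
$\db_\ell^*=\f_\ell(\fd_\ell)$. A word is thus acceptable for
$(\fd_\ell,D_\ell)$ exactly when it is acceptable for
$(\db_\ell^*,\f_\ell(D_\ell))$. Theorem~\ref{Thm:RDC} and the bound
$\E[Z_n]\le\epsilon_n\Dmax$ give
\begin{equation*}
\tilde\R_\f^\dag(\D,C)\le\R_\f^\ddag(\D,C)=\R_{\dist^*}(\f(\D),C).
\end{equation*}

For the reverse inequality, take codes satisfying~\eqref{Eqn:Rates}
and~\eqref{Eqn:Max}. Put $a=\max_\ell D_\ell$ and
$\gamma_n=\max\{\E[Z_n],0\}+1/n$, so that $\gamma_n\to0$. Let $\s{B}_n$ be the
set of libraries on which $Z_n\le\gamma_n$. Markov's inequality for
$Z_n+a\ge0$ yields
\begin{equation*}
\beta_n\ge1-\frac{\E[Z_n]+a}{\gamma_n+a}\ge\frac1{n(\gamma_n+a)},
\end{equation*}
so $\frac1n\log\beta_n\to0$. On $\s{B}_n$ we have
$\db_\ell^*\le\f_\ell(D_\ell+\gamma_n)$, and the right side tends to
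$\f_\ell(D_\ell)$. Proposition~\ref{Prop:Conv}, applied to the functions
$\dist_\ell^*$, gives $R\ge\R_{\dist^*}(\f(\D),C)$.
\hfill\IEEEQED

\end{document}
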